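\documentclass[11pt,a4paper]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[osf,sc]{mathpazo}
\usepackage{hyperref}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Mat}{M}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\def\Z{\mathbf{Z}}
\def\m{\mathfrak{m}}
\renewcommand{\phi}{\varphi}

\begin{document}

\title{Taelman's class formula by finite matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
We give a short proof of Taelman's class formula for Drinfeld modules.
One exact sequence shows that the regulator times the size of the class
module is a limit of determinants of finite matrices. Newton's identities
show that this limit tends to $1$ as Euler factors are removed. The proof is
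self-contained and uses no nuclear determinants, trace formula or Tate algebras.

{\it Mathematics Subject Classification (2020)}: 11G09, 11M38, 11R58.
\end{abstract}

{\small
\tableofcontents
}

\section{Introduction and statement of the formula}\label{intro}

Fix a finite field $k$ with $q$ elements and an extension $K$ of $k(t)$ of
finite degree $d$, not necessarily separable. The integral closure $R$ of
$k[t]$ in $K$ is a free $k[t]$-module of rank $d$. Put $F=k((t^{-1}))$ and
$K_\infty=R\otimes_{k[t]}F$.

The size of a finite $k[t]$-module $M$ is measured by the monic polynomial
\[
  |M|:=\det(T-t\mid M)\in k[T],
\]
which is multiplicative in exact sequences. A \emph{lattice} in $K_\infty$ is
the $k[t]$-span of an $F$-basis. Given two lattices, choose an $F$-linear
automorphism $g$ of $K_\infty$ with $g\Lambda_1=\Lambda_2$. Replacing $t$ by
$T$ in $\det g$ and dividing by the leading coefficient gives the \emph{index}
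$[\Lambda_1:\Lambda_2]\in k((T^{-1}))^\times$, which does not depend on $g$.
It satisfies
$[\Lambda_1:\Lambda_3]=[\Lambda_1:\Lambda_2]\,[\Lambda_2:\Lambda_3]$, and the
Smith normal form shows that $[\Lambda_1:\Lambda_2]=|\Lambda_1/\Lambda_2|$
when $\Lambda_2\subset\Lambda_1$.

\begin{definition}
A \emph{Drinfeld module} $E$ over $R$ is given by an operator
\[
  \phi=t+r_1\tau+\cdots+r_n\tau^n \qquad (n\geq 0,\ r_i\in R),
\]
where $\tau(x)=x^q$. If $M$ is an $R$-algebra, or an ideal in one, then $E(M)$
is the $k$-vector space $M$ with $t$ acting as $\phi$.
\end{definition}

The special $L$-value of $E$ is the product over the maximal ideals of $R$
\[
  L(E/R):=\prod_{\m}\frac{|R/\m|}{|E(R/\m)|}.
\]
Its factors lie in $1+T^{-1}k[[T^{-1}]]$. Its convergence is part of the
theorem below.

Give $F$ the absolute value $q^{\deg}$. By a \emph{norm} $\|\cdot\|$ on
$K_\infty$ we mean a positive multiple of the maximum norm for some $F$-basis.
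Any two norms are equivalent, and after rescaling we have
$\|xy\|\leq\|x\|\,\|y\|$. The following is classical \cite{Drinfeld}.

\begin{proposition}\label{exp}
Exactly one series $\exp X=\sum_{i\geq0}e_iX^{q^i}$ over $K_\infty$ satisfies
$e_0=1$ and $\exp(tX)=\phi(\exp X)$. It defines a continuous $k[t]$-linear map
$\exp\colon K_\infty\to E(K_\infty)$, and $\|\exp x-x\|=O(\|x\|^2)$ as $x\to0$.
\end{proposition}

\begin{proof}
The functional equation amounts to the recursion
\[
  (t^{q^i}-t)\,e_i=\sum_{j=1}^{\min(i,n)}r_j\,e_{i-j}^{q^j}\qquad(i\geq1).
\]
Use a submultiplicative norm and put $u_i=\|e_i\|^{1/q^i}$. For large $i$ all
$\|r_j\|^{1/q^i}$ are at most $q^{1/2}$, so that
$u_i\leq q^{-1/2}\max(0,u_{i-1},\ldots,u_{i-n})$. Hence $u_i\to0$, and the
assertions follow from $\|e_ix^{q^i}\|\leq(u_i\|x\|)^{q^i}$.
\end{proof}

For a non-zero ideal $I$ of $R$ consider the $k[t]$-modules
\[
  U_I:=\exp^{-1}E(I),\qquad
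  H_I:=\frac{E(K_\infty)}{E(I)+\exp K_\infty}.
\]
We will see in \S\ref{seclimit} that $U_I$ is a lattice and that $H_I$ is
finite. The module $H_R$ is Taelman's class module $H(E/R)$. Our purpose is to
give a new proof of his class formula \cite[Theorem~1]{Taelman}.

\begin{theorem}[Taelman]\label{mainthm}
Let $E$ be any Drinfeld module over $R$. Then the product $L(E/R)$ converges,
in any order, and
\[
  L(E/R)=[\,R:\exp^{-1}E(R)\,]\cdot|H(E/R)|.
\]
\end{theorem}

\begin{remark}
The proof in \cite{Taelman} has three parts: a theory of determinants of
nuclear operators, a trace formula for these determinants in the style of
Anderson \cite{Anderson}, and a comparison of such determinants with lattice
indices. Fang \cite{Fang} and Demeslay \cite{Demeslay} extended this method.
Mornev \cite{Mornev} approached the formula through shtuka cohomology, again
with a trace formula.
\end{remark}

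\begin{remark}
The proofs closest to ours are those of Angl\`es, Ngo Dac and Tavares Ribeiro
\cite{ANT} and of Caruso, Gazda and Lucas \cite{CGL}. They apply to far more
general objects than we consider. Both introduce an extra variable and study a
module of units over a Tate algebra. To recover Theorem \ref{mainthm} one
specializes the variable and compares the resulting Stark units with $U_R$, as
in \cite{AT}.

The plan of removing Euler factors until what remains is close to $1$ comes
from these works and from the localization step in \cite[\S3]{Taelman}. Our
contribution is to carry it out on the special value itself, with ordinary
matrices. The extra variable, the structure theory of its unit module, the
specialization and the estimates for Euler factors are then all unnecessary.
\end{remark}

\bigskip

Here is an outline of the proof. Put
\[
  \rho(I):=[I:U_I]\cdot|H_I|,
\]
so that the theorem reads $L(E/R)=\rho(R)$. Expansion in powers of $t^{-1}$
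turns the action of $\phi$ on $K_\infty/I$ into an infinite matrix. Let
$\phi_N$ be its upper left corner of size $dN$. In \S\ref{seclimit} we show
that
\[
  \rho(I)=\lim_{N\to\infty}\det(1-T^{-1}\phi_N).
\]
In \S\ref{sectraces} we show that these determinants are close to $1$ when $I$
is divisible by enough of the polynomials $t^{q^i}-t$. In \S\ref{secproof} we
conclude by noting that $\rho(R)/\rho(I)$ is the product of the Euler factors
at the primes dividing $I$.

\bigskip

\emph{Notation and conventions}

In \S\ref{seclimit} and \S\ref{sectraces} we fix a non-zero ideal $I$ and a
$k[t]$-basis $\omega_1,\ldots,\omega_d$ of $I$. We use it to identify $I$ with
$k[t]^d$ and $K_\infty$ with $F^d$. Every $x\in K_\infty$ has an expansion
\[
  x=\sum_{m\gg-\infty}c_m(x)\,t^{-m},\qquad c_m(x)\in k^d.
\]
We write $B_N$ for the ball $t^{-N-1}k[[t^{-1}]]^d$, so that
$K_\infty=t^{-N}I\oplus B_N$. Limits of determinants are taken in the
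$T^{-1}$-adic topology.

\section{A limit of finite determinants}\label{seclimit}

This section expresses $\rho(I)$ in terms of finite matrices. As in
\cite[\S4]{Taelman}, we approximate one lattice by a lattice commensurable
with another. Here the approximation is explicit, and it yields a
characteristic polynomial directly.

\bigskip

For $N\geq1$ let
\[
  V_N:=\frac{K_\infty}{I+B_N}=\bigoplus_{m=1}^N k^d\,t^{-m},
\]
and write $\overline y$ for the class in $V_N$ of $y\in K_\infty$.

\begin{definition}
The \emph{truncation} $\phi_N$ is the $k$-linear endomorphism of $V_N$ that
applies $\phi$ to $\sum_{m=1}^N v_mt^{-m}$ and keeps only the terms in
$t^{-1},\ldots,t^{-N}$.
\end{definition}

\begin{theorem}\label{limit}
The module $U_I$ is a lattice, the module $H_I$ is finite, and
\[
  \rho(I)=\lim_{N\to\infty}\det(1-T^{-1}\phi_N).
\]
\end{theorem}

\begin{example}
Take $q=2$, $I=R=k[t]$ and $\phi=t+\tau$. Then
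$\phi(t^{-m})=t^{-(m-1)}+t^{-2m}$, and for $N=2,4,6$ the determinants are
\[
  1+T^{-2},\qquad 1+T^{-2}+T^{-3},\qquad 1+T^{-2}+T^{-3}+T^{-4}+T^{-6}.
\]
The $L$-value is the sum of $1/f(T)$ over all monic $f$, which begins with
$1+T^{-2}+T^{-3}+T^{-4}+T^{-5}$.
\end{example}

Both $\|\exp x-x\|$ and $\|\phi(x)-tx\|$ are $O(\|x\|^2)$ near zero. So there
is an integer $\kappa$ such that for all large $N$
\begin{equation}\label{quadratic}
  (\exp-1)B_N\subset B_{2N-\kappa},\qquad
  (\phi-t)B_N\subset B_{2N-\kappa}.
\end{equation}
This has two consequences for large $N$. First,
\begin{equation}\label{ball}
  \exp B_N=B_N,
\end{equation}
because the series of iterates $\sum_{j\geq0}(1-\exp)^j$ converges on $B_N$ to
an inverse of $\exp$. Second,
\begin{equation}\label{trunc}
  \phi_N(\overline y)=\overline{\phi(y)}\qquad\text{whenever } c_{N+1}(y)=0.
\end{equation}
Indeed, such a $y$ differs from $\sum_{m=1}^Nc_m(y)t^{-m}$ by an element of
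$I+B_{N+1}$, and $\phi$ maps $I+B_{N+1}$ into $I+B_N$.

In view of (\ref{trunc}) we introduce the $k[t]$-module
\[
  \Lambda_N:=\{\,x\in K_\infty : c_{N+1}(\exp(t^jx))=0
  \text{ for all } j\geq0\,\}.
\]
It contains $U_I$, since $c_{N+1}$ vanishes on $I$.

\begin{lemma}\label{lattice}
There are matrices $g_N\in\Mat_d(F)$, tending to the identity as
$N\to\infty$, such that $\Lambda_N=\{x: g_Nx\in t^{-N}I\}$.
\end{lemma}

\begin{proof}
For $i\in\Z$ define $g_{N,i}\in\Mat_d(k)$ by
\[
  g_{N,i}\,v=c_{N+1}\big(\exp(v\,t^{i-N-1})\big)\qquad(v\in k^d).
\]
By continuity of $\exp$ this vanishes for $i\ll0$, so
$g_N:=\sum_i g_{N,i}t^{-i}$ lies in $\Mat_d(F)$. We have
\[
  c_{N+1}(\exp x)=c_{N+1}(g_Nx)\qquad(x\in K_\infty),
\]
since both sides are additive and continuous, and they agree for
$x=v\,t^{i-N-1}$. Replacing $x$ by $t^jx$ gives
$c_{N+1}(\exp(t^jx))=c_{N+1+j}(g_Nx)$. So $x\in\Lambda_N$ if and only if
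$g_Nx\in t^{-N}I$.

Now fix $s\geq0$. For all $i\leq s$ the element $x=v\,t^{i-N-1}$ lies in
$B_{N-s}$. If $N$ is large in terms of $s$, then (\ref{quadratic}) gives
$\exp x-x\in B_{N+1}$, so that $g_{N,i}v=c_{N+1}(x)$. This is $v$ for $i=0$
and zero for the other $i\leq s$. Hence
$g_N\in1+t^{-s-1}\Mat_d(k[[t^{-1}]])$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{limit}]
Take $N$ so large that (\ref{ball}) and (\ref{trunc}) hold and that
$g_N\in1+t^{-1}\Mat_d(k[[t^{-1}]])$. Then $\Lambda_N=g_N^{-1}t^{-N}I$ is a
lattice and $g_NB_N=B_N$. It follows that
\begin{equation}\label{complement}
  K_\infty=\Lambda_N\oplus B_N,\qquad
  [\Lambda_N:I]=T^{dN}\,(\det g_N)|_{t=T}.
\end{equation}
Let $t$ act on $V_N$ as $\phi_N$. We claim that
\[
  0\longrightarrow U_I\longrightarrow\Lambda_N
  \overset{\exp}{\longrightarrow}V_N\longrightarrow H_I\longrightarrow0
\]
is an exact sequence of $k[t]$-modules, where $V_N\to H_I$ is the natural
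projection. This projection is defined because $B_N=\exp B_N$.

Suppose that $x\in\Lambda_N$ and $\exp x\in I+B_N$. By (\ref{ball}) we have
$x=u+b$ with $u\in U_I$ and $b\in B_N$. Then $b\in\Lambda_N\cap B_N=0$. So the
kernel of $\Lambda_N\to V_N$ is $U_I$. Its cokernel is $H_I$, because
\[
  \exp\Lambda_N+B_N=\exp(\Lambda_N+B_N)=\exp K_\infty.
\]
For $x\in\Lambda_N$ we may take $y=\exp x$ in (\ref{trunc}) to get
$\phi_N(\overline{\exp x})=\overline{\exp(tx)}$, so $\Lambda_N\to V_N$ is
$k[t]$-linear. The map $V_N\to H_I$ is $k[t]$-linear by (\ref{trunc}) as well,
since every class has a representative $y$ with $c_{N+1}(y)=0$. The claim
follows.

As $V_N$ is finite, so are $H_I$ and $\Lambda_N/U_I$. In particular $U_I$ is a
lattice, and
\[
  \det(T-\phi_N)=|V_N|=[\Lambda_N:U_I]\cdot|H_I|=[\Lambda_N:I]\cdot\rho(I).
\]
Dividing by $T^{dN}$ and using (\ref{complement}) we obtain
\[
  \det(1-T^{-1}\phi_N)=(\det g_N)|_{t=T}\cdot\rho(I),
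\]
and $\det g_N\to1$ by Lemma \ref{lattice}.
\end{proof}

\section{Vanishing of traces}\label{sectraces}

We now show that $\rho(I)$ is close to $1$ for sufficiently divisible $I$.
Reading off traces on monomials in characteristic zero is Dwork's method
\cite{Dwork}, which Taguchi and Wan \cite{TW} adapted to Drinfeld modules. The
use of elements such as $t^{q^i}-t$ goes back to Anderson \cite{Anderson}; see
also \cite[\S3]{Taelman}. No result of these papers is assumed.

\bigskip

Fix an integer $s\geq1$ and put
\[
  \delta:=\prod_{i=1}^{ns}(t^{q^i}-t)\in\Z[t].
\]

\begin{theorem}\label{vanishing}
If $I\subset\delta R$ then $\rho(I)\equiv1\pmod{T^{-s-1}}$.
\end{theorem}

Assume $I\subset\delta R$ for the rest of this section. Let $\sigma$ be the
operator that substitutes $t^q$ for $t$ in each coordinate. For
$x=\sum_lx_l\omega_l$ with $x_l\in F$ we have
\[
  r_i\,x^{q^i}=\sum_l x_l(t^{q^i})\;r_i\,\omega_l^{q^i},
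\]
and $r_i\omega_l^{q^i}\in I^2\subset\delta I$ for $i\geq1$. Therefore
\[
  \phi=t+\delta\sum_{i=1}^nP_i\,\sigma^i
  \qquad\text{with } P_i\in\Mat_d(k[t]).
\]

Traces of powers do not determine a characteristic polynomial over $k$, so we
lift the coefficients. Put $W=\Z[X]$, choose a surjective ring homomorphism
$W\to k$, and lift each $P_i$ to some $\widetilde P_i\in\Mat_d(W[t])$. With
$\sigma$ acting trivially on $W$, the operator
\[
  \Phi:=t+\delta\sum_{i=1}^n\widetilde P_i\,\sigma^i
  \qquad\text{acts $W$-linearly on}\qquad
  \frac{W[t,t^{-1}]^d}{W[t]^d}=\bigoplus_{m\geq1}W^d\,t^{-m}.
\]
For an endomorphism $\mu$ of this free module, let $\mu_N$ be the corner of
its matrix given by the indices $m\leq N$. Thus $\Phi_N$ is a lift of
$\phi_N$. If $\mu$ has only finitely many non-zero diagonal entries, let
$\Tr\mu$ be their sum.

A \emph{monomial} is an operator $Ct^b\sigma^i$ with $C\in\Mat_d(W)$ and
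$b,i\geq0$. It acts by
\begin{equation}\label{monomial}
  v\,t^{-m}\longmapsto Cv\,t^{-(q^im-b)},
\end{equation}
the right-hand side being zero if $q^im-b\leq0$.

\begin{lemma}[Cancellation]\label{cancel}
We have $\Tr(\Phi^j)=0$ for $1\leq j\leq s$.
\end{lemma}

\begin{proof}
Let $b,i\geq1$. The equation $q^im-b=m$ has one solution in positive integers
if $q^i-1$ divides $b$, and none otherwise. By (\ref{monomial}) the trace of
$Ct^b\sigma^i$ is the trace of $C$ in the first case and zero in the second.
So it depends on $b$ only modulo $q^i-1$, and by linearity
\begin{equation}\label{zero}
  \Tr\big((t^{q^i}-t)\,Q\,\sigma^i\big)=0
  \qquad\text{for all } Q\in\Mat_d(W[t]).
\end{equation}
The rule $\sigma Q(t)=Q(t^q)\sigma$ and induction on $j$ give
\[
  \Phi^j=t^j+\delta\sum_{i=1}^{nj}Q_{ij}\,\sigma^i
  \qquad\text{with } Q_{ij}\in\Mat_d(W[t]).
\]
The operator $t^j$ has zero diagonal. The other terms have trace zero by
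(\ref{zero}), because $t^{q^i}-t$ divides $\delta$ for $1\leq i\leq ns$.
\end{proof}

\begin{lemma}[Truncation]\label{stable}
For each $j\geq1$ we have $\Tr((\Phi_N)^j)=\Tr(\Phi^j)$ for all large $N$.
\end{lemma}

\begin{proof}
Write $\Phi$ as the sum of $t$ and finitely many monomials with $i\geq1$.
After expanding the $j$-th powers, it suffices to compare the traces of
$\mu_j\cdots\mu_1$ and $(\mu_j)_N\cdots(\mu_1)_N$, where each $\mu_l$ is one of
these summands. By (\ref{monomial}) each $\mu_l$ moves the index $m$ by an
affine map. The composite of these maps either is $m\mapsto m-j$ or has slope
greater than $1$, so it fixes at most one index. Only that index can
contribute to either trace. Its two contributions agree as soon as $N$ exceeds
the finitely many indices through which it passes.
\end{proof}

\begin{proof}[Proof of Theorem \ref{vanishing}]
By Lemmas \ref{cancel} and \ref{stable}, for large $N$ we have
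$\Tr((\Phi_N)^j)=0$ for $1\leq j\leq s$. Write
$\det(1-T^{-1}\Phi_N)=\sum_{j\geq0}a_jT^{-j}$ with $a_j\in W$ and $a_0=1$.
Newton's identities state that
\[
  j\,a_j=-\sum_{l=1}^j a_{j-l}\,\Tr((\Phi_N)^l).
\]
Since $W$ is torsion-free, $a_1=\cdots=a_s=0$. Mapping to $k$ gives
$\det(1-T^{-1}\phi_N)\equiv1\pmod{T^{-s-1}}$ for all large $N$. Now apply
Theorem \ref{limit}.
\end{proof}

\section{Proof of the class formula}\label{secproof}

It remains to see how $\rho(I)$ depends on $I$. This rests on the usual exact
sequence for a change of modulus; compare \cite[\S3.2]{KO}.

\begin{lemma}[Euler factors]\label{euler}
For every non-zero ideal $I$ of $R$,
\[
  \rho(R)=\rho(I)\prod_{\m\supset I}\frac{|R/\m|}{|E(R/\m)|}.
\]
\end{lemma}

\begin{proof}
The inclusion $R\subset K_\infty$ induces a map $E(R/I)\to H_I$ with cokernel
$H_R$. Its kernel consists of the classes of the elements of
$R\cap\exp K_\infty=\exp U_R$. So the sequence of finite $k[t]$-modules
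\[
  0\longrightarrow U_R/U_I\overset{\exp}{\longrightarrow}E(R/I)
  \longrightarrow H_I\longrightarrow H_R\longrightarrow0
\]
is exact, and $[U_R:U_I]\cdot|H_I|=|E(R/I)|\cdot|H_R|$. Multiply by $[R:U_R]$
and use $[R:U_I]=|R/I|\cdot[I:U_I]$ to get
\[
  \rho(I)\cdot|R/I|=\rho(R)\cdot|E(R/I)|.
\]
Let $J$ be the nilradical of the finite ring $R/I$. For $i\geq1$ the map
$\tau$ is zero on $J^i/J^{i+1}$, so $\phi$ and $t$ agree there. Hence
$|E(J)|=|J|$. The quotient of $R/I$ by $J$ is $\prod_{\m\supset I}R/\m$, and
so
\[
  \frac{|R/I|}{|E(R/I)|}=\prod_{\m\supset I}\frac{|R/\m|}{|E(R/\m)|}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainthm}]
Let $s\geq1$ and let $\delta$ be as in \S\ref{sectraces}. Being monic,
$\delta$ is non-zero in $R$, so it lies in only finitely many maximal ideals.
Let $S$ be any finite set of maximal ideals that includes these, and put
$I=\delta\prod_{\m\in S}\m$. The maximal ideals containing $I$ are exactly
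those in $S$. Lemma \ref{euler} and Theorem \ref{vanishing} give
\[
  \rho(R)\equiv\prod_{\m\in S}\frac{|R/\m|}{|E(R/\m)|}\pmod{T^{-s-1}}.
\]
As $s$ is arbitrary, the Euler product converges in any order, and its value
is $\rho(R)=[\,R:\exp^{-1}E(R)\,]\cdot|H(E/R)|$.
\end{proof}

\small
\begin{thebibliography}{99}

\bibitem{Anderson}
G.~W. Anderson.
An elementary approach to $L$-functions mod $p$.
\emph{J. Number Theory} 80 (2000), 291--303.

\bibitem{ANT}
B.~Angl\`es, T.~Ngo Dac and F.~Tavares Ribeiro.
A class formula for admissible Anderson modules.
\emph{Invent. Math.} 229 (2022), 563--606.

\bibitem{AT}
B.~Angl\`es and F.~Tavares Ribeiro.
Arithmetic of function field units.
\emph{Math. Ann.} 367 (2017), 501--579.

\bibitem{CGL}
X.~Caruso, Q.~Gazda and A.~Lucas.
Class formulas for effective Anderson motives.
Preprint, arXiv:2609.17321, 2026.

\bibitem{Demeslay}
F.~Demeslay.
A class formula for $L$-series in positive characteristic.
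\emph{Ann. Inst. Fourier} 72 (2022), 1149--1183.

\bibitem{Drinfeld}
V.~G. Drinfeld.
Elliptic modules.
\emph{Math. USSR-Sb.} 23 (1974), 561--592.

\bibitem{Dwork}
B.~Dwork.
On the rationality of the zeta function of an algebraic variety.
\emph{Amer. J. Math.} 82 (1960), 631--648.

\bibitem{Fang}
J.~Fang.
Special $L$-values of abelian $t$-modules.
\emph{J. Number Theory} 147 (2015), 300--325.

\bibitem{KO}
T.~Kataoka and Y.~Okumura.
Iwasawa-type asymptotic formula for Taelman class groups of Drinfeld modules.
Preprint, arXiv:2509.06633, 2025.

\bibitem{Mornev}
M.~Mornev.
Shtuka cohomology and special values of Goss $L$-functions.
Preprint, arXiv:1808.00839, 2018.

\bibitem{Taelman}
L.~Taelman.
Special $L$-values of Drinfeld modules.
\emph{Ann. of Math.} 175 (2012), 369--391. arXiv:1004.4304.

\bibitem{TW}
Y.~Taguchi and D.~Wan.
$L$-functions of $\varphi$-sheaves and Drinfeld modules.
\emph{J. Amer. Math. Soc.} 9 (1996), 755--781.

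\end{thebibliography}

\end{document}
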